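# An elementary proof of the murmuration formula for class group L-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. Wang computed the murmurations of the L-functions of class group characters of imaginary quadratic fields. We give a short elementary proof of this formula, with a stronger error term. A sixth-moment argument, which uses only the trivial bound for character sums, replaces the zero-density theorem. One mean value then evaluates both numerator and denominator. We also show that the stated error term needs a correction when $p/X$ is large and lies just above a singularity of the main term, and we determine that correction.

## 1. Results

### Notation

Let $J=[X,X+Y]$, and let $\mathcal D$ be the set of squarefree $D\equiv3\pmod 4$ in $J$. For a character $\psi$ of the class group of $\mathbb Q(\sqrt{-D})$, put $a_\psi(p)=\sum_{N\mathfrak p=p}\psi(\mathfrak p)$. We study
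$$G=\frac{\sqrt p\,\sum_{D\in\mathcal D}\sum_{\psi\ne1}a_\psi(p)}{\sum_{D\in\mathcal D}(h(-D)-1)},\qquad \xi=\frac pX ,$$
assuming $\mathcal D\neq\emptyset$ so that $G$ is defined. Fix $\delta_Y,\delta_\xi>0$ and $\delta_p\ge0$. Our standing hypothesis is:

**(H)** $X\to\infty$, $Y\sim X^{1-\delta_Y}$, $p\ll X^{1+\delta_p}$ is an odd prime, and $\xi-y^2/4\ge\delta_\xi$ for all integers $1\le y\le2\sqrt\xi$.

In [W] the last condition is printed "for all $y\in\mathbb N$" and described as $\xi$ being bounded away from the squares of half-integers. That implies our condition.

Let $z\geq 0$ be the largest integer less than $2\sqrt\xi$. The letter $\ell$ always denotes a prime. Wang's main term is
$$M=c(p)\sum_{1\le y\le z}\delta_y(p)M_y(\xi)-\frac{11\pi}{12A}\sqrt\xi,\qquad M_y(\xi)=\frac{11\zeta(2)}{4A}\,\vartheta(y)\,k_y,\qquad k_y=\sqrt{\frac{\xi}{4\xi-y^2}},$$
where
$$A=\prod_\ell\Big(1+\frac{\ell}{(\ell+1)^2(\ell-1)}\Big),\qquad c(p)=\frac{p+1}{3p}\prod_{\ell>2,\ (\frac p\ell)=1}\gamma_\ell,\qquad \gamma_\ell=1-\frac2{\ell^2}-\frac{2}{\ell(\ell^2-1)},$$
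$$\vartheta(y)=2^{\omega(y)+\min(v_2(y),2)}\prod_{\ell\mid y,\ \ell>2}\Big(1+\frac{2\ell^2+\ell-1}{\ell^4-3\ell^2-2\ell+2}\Big).$$
The factor $\delta_y(p)\in\{0,1\}$ is multiplicative in $y$. For odd $\ell$ and $v\ge1$, $\delta_{\ell^v}(p)=1$ exactly when $(\frac p\ell)=1$. Also, $\delta_{2^v}(p)=1$ exactly when $p\equiv3\ (4)$, $p\equiv5\ (8)$ or $p\equiv1\ (8)$, for $v=1$, $v=2$ or $v\ge3$ respectively.

### Previous work

The main theorem of Wang [W, Theorem 1] states that
$$G=M+O(X^{-\delta_0+\epsilon}),\qquad \delta_0=\min\Big\{\frac{13-2\sqrt{37}}{42}-\frac67\delta_Y-\frac{12}7\delta_p,\ \ \delta_Y-\delta_p\Big\}.\tag{W}$$
For suitable $\delta_Y$, this is a power saving when $\delta_p<(13-2\sqrt{37})/108\approx0.0077$.

Wang's proof, modelled on Zubrilina's work on newforms [Z], is the only one I know. It uses:

- Bombieri's zero-density theorem, with Perron's formula and a Lindelöf-type bound in zero-free boxes;
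- a sieve estimate of Friedlander and Iwaniec for square divisors of quadratic polynomials;
- Sarnak's method for incomplete character sums with quadratic argument;
- Zubrilina's estimates for characters over squarefree integers.

It treats the denominator, the term $y=1$ and general $y$ in turn, and optimises four parameters. The later papers [NRWX] and [C] concern Zubrilina's family. The first builds on her class number estimates, and the second uses Burgess's bound.

### What is new

Our proof uses none of these tools. To state the result, put
$$t_y=\frac{y^2Y}{4p-y^2X},\qquad \phi(t)=\frac2t\Big(1-\sqrt{\max(1-t,0)}\Big),\qquad B=c(p)\,\delta_z(p)\,M_z(\xi)\,\big(\phi(t_z)-1\big),$$
with $B=0$ if $z=0$. Adding $B$ to $M$ replaces $M_z(p/X)$ by the mean of $M_z(p/u)$ over $u\in J$, where $M_z$ is taken to vanish below $z^2/4$.

**Theorem.** Under (H),
$$G=M+B+O(X^{-\delta_1+\epsilon}),\qquad \delta_1=\min\Big\{\frac1{24}-\frac{13}{16}\delta_Y-\delta_p,\ \ \delta_Y-\frac34\delta_p\Big\}.$$

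Since $(13-2\sqrt{37})/42<0.02$, comparing coefficients shows that $\delta_1\ge\delta_0$ for all parameters. So (W) holds if and only if the explicit term $B$ is $O(X^{-\delta_0+\epsilon})$. The Theorem therefore proves (W) in every case in which it is true.

**Corollary.** Assume (H).

(a) Formula (W) holds if $4\xi-z^2\gg\xi^{1/3}$. In particular, it holds whenever $\xi$ is bounded.

(b) In all cases $G=M+O(X^{-\min(\delta_1,\ \delta_Y-3\delta_p/2)+\epsilon})$. For suitable $\delta_Y$, this is a power saving when $\delta_p<4/213\approx0.0188$.

(c) Without a further condition, (W) is false. For $\delta_p=0.002$ and $\delta_Y=0.003$ one has $\delta_0=0.001$, but $G-M\asymp1$ along a sequence satisfying (H).

The discrepancy in (c) arises because [W, §4.1] uses $\sqrt{4p-y^2X}\asymp\sqrt p$, which is not uniform in $y$. Part (a) covers every case in which that estimate holds uniformly.

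### Tools and credit

Beyond the basic arithmetic of quadratic fields, we use three textbook facts. Write $\chi_D=(\frac{-D}{\cdot})$ for the Kronecker symbol.

- The class number formula: $h(-D)=\sqrt D\,L(1,\chi_D)/\pi$ for squarefree $D\equiv3\ (4)$ with $D>3$.
- The divisor bound $\tau(n)\ll n^\epsilon$. It implies $C^{\omega(n)}\ll n^\epsilon$ for fixed $C$, and hence $\vartheta(y)\ll y^\epsilon$.
- The Pólya–Vinogradov inequality: the sum of $(\frac np)$ over any interval is $O(\sqrt p\log p)$.

The reduction to class numbers, and the plan of truncating and sieving, follow [W] and [Z]. Raising a character sum to a high power before using near-orthogonality is a classical large-sieve device, and Barban [B] applied the large sieve to class numbers. Lemma 2 adapts an argument of Estermann [E]. Writing the constant as a product of local averages follows the viewpoint of David, Koukoulopoulos and Smith [DKS]. No result of these papers is used.

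Implied constants may depend on $\epsilon$ and on the constants in (H). The small number $\epsilon>0$ may change from line to line. In §§2–4 we assume $\delta_Y<2/3$, since the remaining range is trivial (see §5). Set
$$V=X^{1/24-\delta_Y/16},\qquad T=X^{1/3}V^2 .$$
Then $V$ is a positive power of $X$, with $V^8\le X^{1/3}$ and $X^{1/3}V^{16}\asymp Y$. Hence
$$V^{11}\le TV\ll Y/V.\tag{1}$$

## 2. Truncating $L(1,\chi)$ on an arbitrary set

The numerator of $G$ involves sparse sets of at most about $\sqrt X$ discriminants. The main difficulty is to truncate $L(1,\chi_D)$ well below $\sqrt X$ on such a set. This can be done without using any structure of the set.

**Lemma 1.** Let $\mathcal S$ be any set of $K$ squarefree positive integers $D\equiv3\ (4)$ with $D\le2X$. Then
$$\sum_{D\in\mathcal S}\Big|L(1,\chi_D)-\sum_{n\le T}\frac{\chi_D(n)}n\Big|\ll X^\epsilon\Big(\frac KV+V^{11}\Big).$$

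*Proof.* A nonprincipal character $\chi$ modulo $q$ sums to zero over a period. Partial summation therefore gives
$$\Big|\sum_{U<n\le U'}\frac{\chi(n)}n\Big|\le \frac qU.\tag{2}$$
So, at a total cost of $O(K/X)$, we may replace each tail by the real number $u_D=\sum_{T<n\le X^2}\chi_D(n)/n$. We have
$$u_D^6=\sum_{T^6<m\le X^{12}}\frac{b(m)\chi_D(m)}m,$$
where $0\le b(m)\le\tau(m)^6\ll X^\epsilon$ and $b(m)$ does not depend on $D$. Sum over $D$ and apply Cauchy–Schwarz in $m$:
$$\Big(\sum_{D}u_D^6\Big)^2\le\Big(\sum_m\frac{b(m)^2}m\Big)\sum_{D,D'}\ \sum_{T^6<m\le X^{12}}\frac{\chi_D(m)\chi_{D'}(m)}m .$$
The first factor is $O(X^\epsilon)$. For $D=D'$ the innermost sum is $O(\log X)$. For $D\ne D'$ the product $DD'$ is not a square, so $\chi_D\chi_{D'}=(\frac{\cdot}{DD'})$ is nonprincipal. By (2), the innermost sum is then at most $4X^2/T^6=4V^{-12}$. Thus
$$\sum_Du_D^6\ll X^\epsilon\big(K^{1/2}+KV^{-6}\big).$$
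To finish, use $|u_D|\le V^{-1}+V^5u_D^6$ and $V^5K^{1/2}\le K/V+V^{11}$. ∎

## 3. One mean value

Let $f$ be one of the polynomials
$$f_0(x)=x,\qquad f_y(x)=\frac{4p-x^2}{y^2}\quad(1\le y\le z).$$
When $f=f_0$, read $y=1$ in the formulas below. Note that $p\nmid y$, because $y^2<p$.

The set $I=f^{-1}(J)\subset\mathbb R$ is a union of at most two intervals. Let $\mathcal X$ be the set of integers $x\in I$ with $f(x)\in3+4\mathbb Z$. Put
$$N=\frac{|I|}{y^2},\qquad E=X^\epsilon\Big(\frac NV+TV\Big),\qquad S(f)=\sum_{x\in\mathcal X}\mu^2(f(x))\,L(1,\chi_{f(x)}).$$

For $k\ge1$, the congruence $x^2\equiv4p\pmod{\ell^{2k}}$ has at most two solutions if $\ell\nmid2p$, none if $\ell=p$, and at most eight if $\ell=2$. So for $a\le X$, the condition $f(x)\in a^2\mathbb Z$ confines $x$ to $O(X^\epsilon)$ classes modulo $a^2y^2$. This is trivially true for $f_0$ as well. Hence
$$\#\{x\in\mathcal X:a^2\mid f(x)\}\ll X^\epsilon\big(N/a^2+1\big).\tag{3}$$

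**Lemma 2.** $\displaystyle\sum_{a>V}\#\{x\in\mathcal X:a^2\mid f(x)\}\ll E.$

*Proof.* By (3), the terms with $a\le X^{1/3}$ contribute $\ll X^\epsilon(N/V+X^{1/3})\ll E$. In the other terms, $f(x)=ma^2$ with $1\le m\le2X^{1/3}$. We fix $m$ and count the pairs $(x,a)$.

If $f=f_y$, then $(x+ya\sqrt{-m})/2$ has trace $x$ and norm $p$. It is thus an algebraic integer of norm $p$ in $\mathbb Q(\sqrt{-m})$. This field has at most two ideals of norm $p$ and at most six units, so there are at most $12$ pairs.

If $f=f_0$, then $a$ lies in an interval of length at most $Y/\sqrt X=N/\sqrt X$.

In both cases the sum over $m$ is $\ll X^{1/3}+NX^{-1/6}\ll E$. ∎

We now define the local factors. Let $U_\ell=\mathbb Z_\ell$ for odd $\ell$, and $U_2=3+4\mathbb Z_2$. The symbol $\chi_D(\ell)$ makes sense for $D\in U_\ell$. In particular, $\chi_D(2)=-1$ for $D\equiv3\ (8)$ and $\chi_D(2)=1$ for $D\equiv7\ (8)$. For $D\in\mathbb Q_\ell$ define
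$$F_\ell(D)=\begin{cases}(1-\chi_D(\ell)/\ell)^{-1}&\text{if }D\in U_\ell\setminus\ell^2\mathbb Z_\ell,\\0&\text{otherwise,}\end{cases}\qquad\qquad\sigma_\ell=\int_{\mathbb Z_\ell}F_\ell(f(x))\,dx .$$
Here $\mathbb Z_\ell$ has measure $1$, so $\sigma_\ell$ is just an average over $x$ modulo a power of $\ell$.

When $f=f_0$ and $\ell$ is odd, or $f=f_y$ and $\ell\nmid2py$, we have
$$s_\ell:=\sum_{x\bmod\ell}\chi_{f(x)}(\ell)=\begin{cases}0&(f=f_0),\\-1&(f=f_y).\end{cases}\tag{4}$$
The first case is clear. In the second, $\ell+s_\ell$ counts the solutions of $(x-w)(x+w)\equiv4p\pmod\ell$, and there are $\ell-1$ of them.

**Proposition 3.** $S(f)=|I|\prod_\ell\sigma_\ell+O(E)$.

*Proof.* **Truncation.** The map $f$ is at most two-to-one, and $\#\mathcal X\ll X^\epsilon(N+1)$ by (3). By Lemma 1 and (1), we may cut off every $L$-series in $S(f)$ at $T$, at a cost of $O(E)$. The truncated series are $O(\log X)$. So by Lemma 2 we may also cut off $\mu^2(D)=\sum_{a^2\mid D}\mu(a)$ at $a\le V$. This gives
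$$S(f)=\sum_{a\le V}\sum_{n\le T}\ \sum_{x\in I\cap\mathbb Z}g_{a,n}(x)+O(E),$$
where $g_{a,n}(x)=\mu(a)\chi_{f(x)}(n)/n$ if $f(x)\in a^2\mathbb Z\cap(3+4\mathbb Z)$, and $g_{a,n}(x)=0$ otherwise.

**Periodicity.** The function $g_{a,n}$ has period $4na^2y^2$. Let $\lambda(a,n)$ be its mean. In one period it has $O(nX^\epsilon)$ nonzero values, each of size $1/n$. Its sum over $I$ is therefore $|I|\lambda(a,n)+O(X^\epsilon)$. There are at most $TV$ pairs $(a,n)$, so
$$S(f)=|I|\sum_{a\le V}\sum_{n\le T}\lambda(a,n)+O(E).\tag{5}$$

**Completion.** By the Chinese remainder theorem, $\lambda(a,n)=\prod_\ell\lambda_\ell(v_\ell(a),v_\ell(n))$, where (with $0^0=1$)
$$\lambda_\ell(i,j)=\frac{\mu(\ell^i)}{\ell^j}\int_{\{x\in\mathbb Z_\ell\,:\,f(x)\in U_\ell\cap\ell^{2i}\mathbb Z_\ell\}}\chi_{f(x)}(\ell)^j\,dx .$$
Summing the geometric series gives $\sum_{i,j\ge0}\lambda_\ell(i,j)=\sigma_\ell$.

The count of roots preceding (3) gives $|\lambda_\ell(i,j)|\le8\ell^{-2v_\ell(y)-2i-j}$. If $\ell\nmid2py$, then also $\lambda_\ell(0,0)=1$, and $|\lambda_\ell(0,1)|\le\ell^{-2}$ by (4). Hence the sum
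$$\sum_{i,j\ge0}|\lambda_\ell(i,j)|\,\ell^{(2i+j)(1/2-\epsilon)}$$
is $O(\ell^{-2v_\ell(y)})$ for every $\ell$, and is $1+O(\ell^{-1-2\epsilon})$ for $\ell\nmid2py$. Multiplying over $\ell$, we obtain
$$\sum_{a,n\ge1}|\lambda(a,n)|\,(a^2n)^{1/2-\epsilon}\ll X^\epsilon y^{-2}.$$
Thus $\sum_{a,n}\lambda(a,n)$ converges absolutely to $\prod_\ell\sigma_\ell$. Every pair missing from (5) has $a^2n>V^2$. Adding these pairs therefore costs $\ll|I|X^\epsilon y^{-2}V^{-1}\ll E$. ∎

## 4. The local factors

**Lemma 4.** For $f=f_0$ we have $\prod_\ell\sigma_\ell=\beta:=\dfrac{4A}{11\zeta(2)}$. For $f=f_y$ we have $y^2\prod_\ell\sigma_\ell=c(p)\,\delta_y(p)\,\vartheta(y)$.

*Proof.* First let $\ell$ be as in (4). Then $f$ has $r\le2$ roots modulo $\ell$, all simple. Away from the roots, $F_\ell(f(x))=(\ell^2+\ell\chi_{f(x)}(\ell))/(\ell^2-1)$. On the class of a root, $F_\ell(f(x))=1$, except on one class modulo $\ell^2$ where it vanishes. So
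$$\sigma_\ell=\frac{\ell(\ell-r)+s_\ell}{\ell^2-1}+r\,\frac{\ell-1}{\ell^2}.\tag{6}$$
At the prime $2$, the function $F_2$ equals $\frac23$ on $3+8\mathbb Z_2$, equals $2$ on $7+8\mathbb Z_2$, and vanishes elsewhere.

For $f_0$ this gives $\sigma_2=\frac13$, and for odd $\ell$ it gives
$$\sigma_\ell=\beta_\ell:=1-\frac1{\ell^2(\ell+1)}.$$
The numbers $\beta_\ell$, together with $\beta_2=\frac{11}{12}$, are the Euler factors of $A/\zeta(2)$. So $\prod_\ell\sigma_\ell=\frac13\cdot\frac{12}{11}\cdot A/\zeta(2)=\beta$.

For $f_y$, put $v=v_\ell(y)$ and consider each type of prime.

- **$\ell\nmid2py$.** Here $r=1+(\frac p\ell)$. By (6), $\sigma_\ell=1$ if $r=0$, and $\sigma_\ell=\gamma_\ell$ if $r=2$.

- **$\ell=p$.** If $p\nmid x$, then $\chi_{f(x)}(p)=1$. If $p\mid x$, then $v_p(f(x))=1$. So $\sigma_p=1+1/p$.

- **$\ell$ odd, $v\ge1$.** For each $d$ modulo $\ell^2$, the congruence $x^2\equiv4p-y^2d\pmod{\ell^{2v+2}}$ has $1+(\frac p\ell)=2\delta_{\ell^v}(p)$ solutions. Hence
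$$\ell^{2v}\sigma_\ell=2\beta_\ell\,\delta_{\ell^v}(p)=\gamma_\ell\,\vartheta(\ell^v)\,\delta_{\ell^v}(p).$$
The last step uses $\beta_\ell/\gamma_\ell=(\ell^4-\ell^2-\ell+1)/(\ell^4-3\ell^2-2\ell+2)$.

- **$\ell=2$, $v=0$.** We have $f(x)\equiv3\ (8)$ for odd $x$, and $f(x)$ is even for even $x$. So $\sigma_2=\frac13$.

- **$\ell=2$, $v\ge1$.** For $d\in\{3,7\}$, the condition $f(x)\equiv d\ (8)$ says that $x=2w$ with
$$w^2\equiv p-(y/2)^2d\pmod{2^{2v+1}}.$$
For $v=1$ this has two solutions if the right side is $0\bmod4$, and none otherwise. For $v\ge2$ it has four solutions if the right side is $1\bmod 8$, and none otherwise. In each case the count is $2^{\min(v,2)}\delta_{2^v}(p)$. Each solution gives one class of $x$ modulo $2^{2v+2}$, so
$$2^{2v}\sigma_2=\tfrac14\big(\tfrac23+2\big)\,2^{\min(v,2)}\delta_{2^v}(p)=\tfrac13\,\vartheta(2^v)\,\delta_{2^v}(p).$$

Multiplying these values proves the lemma. ∎

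## 5. Proof of the Theorem

**Preliminary bounds.** For $0<t\le1$ we have $\phi(t)-1=t/(1+\sqrt{1-t})^2$, and for $t\ge1$ we have $\phi(t)=2/t$. Hence
$$0<\phi(t_y)\le2,\qquad|\phi(t_y)-1|\le t_y\le4k_y^2\,Y/X.\tag{7}$$
By (H), $k_z\ll\sqrt\xi$. For $y<z$ we have $4\xi-y^2\ge(z-y)\sqrt\xi$, so $k_y\le\xi^{1/4}(z-y)^{-1/2}$. Therefore
$$\sum_{1\le y\le z}k_y\ll\sqrt\xi,\qquad\sum_{1\le y<z}k_y^3\ll\xi^{3/4}.\tag{8}$$
In particular $|M|+|B|\ll X^\epsilon\sqrt\xi$. If $\delta_Y\ge2/3$, then $-\delta_1\ge\frac12+\delta_p$, and the Theorem follows from the trivial bound $|G|\le2\sqrt p$. So assume $\delta_Y<2/3$.

**Orthogonality.** The field $\mathbb Q(\sqrt{-D})$ has $1+\chi_D(p)$ ideals of norm $p$. Its units are $\pm1$, so each principal ideal of norm $p$ has a unique generator $(x+y\sqrt{-D})/2$ with $y\ge1$. Thus
$$\sum_{\psi\ne1}a_\psi(p)=h(-D)\,\#\{(x,y)\in\mathbb Z^2:y\ge1,\ x^2+Dy^2=4p\}-\big(1+\chi_D(p)\big).$$
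For $D\in J$, every such pair has $y\le z$, by (H). Apply the class number formula with $\sqrt D=\sqrt X(1+O(Y/X))$. Since all the $L$-values are positive, we get
$$G=\frac{(1+O(Y/X))\sqrt p\,\sum_{1\le y\le z}S(f_y)-\pi\sqrt\xi\,R}{(1+O(Y/X))\,S(f_0)+O(Y/\sqrt X)},\qquad R=\sum_{D\in\mathcal D}\big(1+\chi_D(p)\big).\tag{9}$$

**The three sums.** For $f_0$ we have $N=Y$. For $f_y$ we have
$$N=\frac2{y^2}\Big(\sqrt{4p-y^2X}-\sqrt{\max(4p-y^2X-y^2Y,\,0)}\Big)=\frac Y{\sqrt p}\,k_y\,\phi(t_y).$$
Proposition 3 and Lemma 4, together with (1), now give
$$\frac{S(f_0)}Y=\beta+O\Big(\frac{X^\epsilon}V\Big),$$
$$\frac{\sqrt p\,S(f_y)}Y=c(p)\delta_y(p)\vartheta(y)\,k_y\,\phi(t_y)+O\Big(X^\epsilon\Big(\frac{k_y}V+\frac{\sqrt p\,TV}Y\Big)\Big).$$

In $R$, insert $\mu^2(D)=\sum_{a^2\mid D}\mu(a)$, and discard the terms $a>V$ by Lemma 2 for $f_0$. For each odd $a\le V$ write $D=a^2(4n+3)$, where $n$ runs over an interval of length $Y/(4a^2)$. As a function of $n$, the value $\chi_D(p)$ is $0$ or $\pm1$ times a shifted Legendre symbol. By Pólya–Vinogradov and (1),
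$$\frac RY=\sum_{a\le V,\ a\text{ odd}}\frac{\mu(a)}{4a^2}+O\Big(X^\epsilon\Big(\frac1V+\frac{\sqrt p\,V}Y\Big)\Big)=\frac1{3\zeta(2)}+O\Big(X^\epsilon\Big(\frac1V+\frac{\sqrt p\,V}Y\Big)\Big).$$

**Conclusion.** Substitute these three estimates into (9), and sum the errors using (8). Since $\vartheta(y)k_y/\beta=M_y(\xi)$ and $\pi/(3\zeta(2)\beta)=11\pi/(12A)$, we obtain
$$G=c(p)\sum_{1\le y\le z}\delta_y(p)M_y(\xi)\phi(t_y)-\frac{11\pi}{12A}\sqrt\xi+O\Big(X^\epsilon\Big(\frac{\sqrt\xi}V+\frac{\xi\sqrt X\,TV}Y+\frac{\sqrt\xi\,Y}X\Big)\Big).$$
By (7) and (8), replacing $\phi(t_y)$ by $1$ for all $y<z$ costs $O(X^\epsilon\xi^{3/4}Y/X)$. The main term then becomes $M+B$. Finally,
$$\xi\ll X^{\delta_p},\qquad \frac YX\asymp X^{-\delta_Y},\qquad\frac1V\ll\frac{\sqrt X\,TV}Y\asymp X^{-1/24+13\delta_Y/16}.$$
So every error term is $O(X^{-\delta_1+\epsilon})$. ∎

## 6. Proof of the Corollary

By (7), $B\ll k_z^3X^{-\delta_Y+\epsilon}$.

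(a) If $4\xi-z^2\gg\xi^{1/3}$, then $k_z^3\ll\xi\ll X^{\delta_p}$. So $B\ll X^{-\delta_0+\epsilon}$. If $\xi$ is bounded, then either $z=0$ and $B=0$, or this condition follows from (H).

(b) We always have $k_z^3\ll\xi^{3/2}\ll X^{3\delta_p/2}$, which gives the estimate. For $\delta_Y$ slightly larger than $\frac32\delta_p$, it is a power saving provided $\frac1{24}>\frac{71}{32}\delta_p$. This is the condition $\delta_p<4/213$.

(c) Let $p\equiv1\pmod8$ be a large prime, and choose a power of two $z\asymp p^{1/1002}$. Put $X=4p/(z^2+1)$ and $Y=X^{0.997}$. Then $X\asymp z^{1000}$ and $p\asymp X^{1.002}$. The number $\xi=(z^2+1)/4$ is at distance at least $\frac14$ from every square of a half-integer. So (H) holds with $\delta_p=0.002$ and $\delta_Y=0.003$, and $z$ is the largest integer below $2\sqrt\xi$.

Here $c(p)\asymp1$, $\delta_z(p)=1$, $M_z(\xi)\asymp z$ and $t_z=z^2Y/X\asymp1/z$. Since $\phi(t)-1\asymp t$ for $t\le1$, we get $B\asymp1$. As $\delta_1=0.0015>0$, the Theorem gives $G-M=B+o(1)\asymp1$. ∎

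## References

[B] M. B. Barban, *Linnik's "great sieve" and a limit theorem for the class number of ideals of an imaginary quadratic field*, Izv. Akad. Nauk SSSR Ser. Mat. 26 (1962), 573–580.

[C] J. Cardi, *Joint level–weight murmurations: prime averaging and the cubic pointwise range*, arXiv:2607.08982.

[DKS] C. David, D. Koukoulopoulos and E. Smith, *Sums of Euler products and statistics of elliptic curves*, arXiv:1510.05935.

[E] T. Estermann, *Einige Sätze über quadratfreie Zahlen*, Math. Ann. 105 (1931), 653–662.

[NRWX] T. Nelson, E. Ross, M. Wassercug and H. Xue, *On murmurations*, arXiv:2609.29631.

[W] Z. Wang, *Murmurations of Hecke L-functions of imaginary quadratic fields*, arXiv:2503.17967 (March 2025).

[Z] N. Zubrilina, *Murmurations*, arXiv:2310.07681.
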